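\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\def\D{\mathrm{D}}
\def\d{\mathrm{d}}
\def\h{\mathrm{h}}
\def\s{\mathrm{s}}
\def\u{\mathrm{u}}
\def\N{\mathscr{N}}
\def\U{\mathscr{U}}
\def\Cset{\mathbb{C}}
\def\Rset{\mathbb{R}}
\def\Sset{\mathbb{S}}
\def\Zset{\mathbb{Z}}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\cosech}{cosech}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Nonintegrability for fixed values of the small parameter]
{Nonintegrability of periodically perturbed planar Hamiltonian systems
near homo- and heteroclinic orbits for fixed values of the small parameter}
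\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yagasaki proved that a periodic perturbation of a planar Hamiltonian system with a nonconstant Melnikov function is not meromorphically integrable in the Bogoyavlenskij sense, provided that the perturbation is a trigonometric polynomial and the small parameter is counted among the state variables. We prove nonintegrability for \emph{each fixed} small nonzero value of the parameter, in any prescribed complex neighborhood of the homo- or heteroclinic orbit, under a weaker hypothesis on the perturbation. For arbitrary analytic perturbations we obtain nonintegrability in any prescribed \emph{real} neighborhood. This holds for all small nonzero parameter values if the perturbation is Hamiltonian or the Melnikov function changes sign, and outside an exponentially small set of values if a saddle is dissipative to first order. With the parameter as a state variable, nonconstancy of the Melnikov function alone suffices. The results are applied to forced Duffing oscillators.
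\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the integrability of
\begin{equation}
\dot x=J\D H(x)+\epsilon g(x,\omega t),\quad x\in\Rset^2,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\label{eqn:syse}
\end{equation}
for individual small real values $\epsilon\neq0$. The maps $H:\Rset^2\to\Rset$ and $g:\Rset^2\times\Sset^1\to\Rset^2$ are analytic, $\Sset^1=\Rset/2\pi\Zset$, and $\omega>0$. The following conditions on the system with $\epsilon=0$ are in force throughout.
\begin{enumerate}
\item[\bf(A1)] The points $x_+$ and $x_-$, which may coincide, are equilibria, and the eigenvalues of $J\D^2H(x_\pm)$ are $\lambda_\pm>0$ and $-\lambda_\pm$.
\item[\bf(A2)] A nonconstant solution $x^\h(t)$ tends to $x_\pm$ as $t\to\pm\infty$.
\end{enumerate}
Let $\Gamma=x^\h(\Rset)\cup\{x_+,x_-\}$. The splitting of this connection is measured by the Melnikov function \cite{GH83,M63}
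\[
M(\theta)=\int_{-\infty}^\infty\D H(x^\h(t))\cdot g(x^\h(t),\omega t+\theta)\,\d t.
\]
We denote by $X$ the vector field of the autonomous form of \eqref{eqn:syse},
\begin{equation}
\dot x=J\D H(x)+\epsilon g(x,\theta),\quad\dot\theta=\omega,
\label{eqn:asys}
\end{equation}
and use the following notion from \cite{B98}.

\begin{dfn}[Bogoyavlenskij]
A vector field $f_1$ on an $n$-dimensional manifold is \emph{meromorphically integrable} if, for some $1\le q\le n$, there are commuting meromorphic vector fields $f_1,\dots,f_q$ and common meromorphic first integrals $F_1,\dots,F_{n-q}$ of them such that both $f_1,\dots,f_q$ and $\d F_1,\dots,\d F_{n-q}$ are linearly independent almost everywhere.
\end{dfn}

On a real domain we speak of \emph{real-meromorphic} integrability. The functions and vector fields are then real and extend meromorphically to some complex neighborhood of the domain, however thin.

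Yagasaki \cite{Y22} considered perturbations $g=\sum_{|j|\le N}\hat g_j(x)e^{ij\theta}$ and replaced \eqref{eqn:syse} by a $(2N+3)$-dimensional system which, up to a linear change of variables, is
\begin{equation}
\dot x=J\D H(x)+\sum_{|j|\le N}\hat g_j(x)y_j,\quad\dot y_j=ij\omega y_j,\quad|j|\le N,
\label{eqn:rsys}
\end{equation}
with $y_0=\epsilon$ and $y_{-j}=\bar y_j$. Using the Morales-Ramis theory \cite{MR01} in the form of Ayoul and Zung \cite{AZ10}, he showed that \eqref{eqn:rsys} is not real-meromorphically integrable near $\Gamma\times\{0\}$ when $M$ is not constant. He later extended this to higher dimensions \cite{Y25}, again for trigonometric polynomials. Related criteria are due to Morales-Ruiz \cite{M02}, Motonaga and Yagasaki \cite{MY23}, and Gidea and Motonaga \cite{GM26}. In all of these works the first integrals and vector fields must depend analytically or meromorphically on $\epsilon$ near $\epsilon=0$. They therefore do not exclude integrability of \eqref{eqn:asys} at any given value of $\epsilon$.

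For fixed $\epsilon$ there is a classical theory of the nonexistence of first integrals. It rests on homoclinic intersections \cite{C05,C78,M73} or, in Ziglin's work on conservative systems \cite{Z82,Z88}, on the splitting and self-intersection of complex separatrices. Kozlov's book \cite{K96} also treats symmetry fields of Hamiltonian systems. For a general perturbation, however, \eqref{eqn:asys} may be integrable without having any first integral, and its real separatrices need not meet when $M$ is nonconstant.

Our first result uses a condition which holds for all trigonometric polynomials, for all $g$ that are entire in $\theta$ near $\Gamma$, and for any given $g$ once $\omega$ is small.
\begin{enumerate}
\item[\bf(A3)] The map $g$ extends holomorphically to a neighborhood of $\Gamma\times\{|\im\theta|\le\sigma_0\}$, where $\sigma_0=\pi\omega/\max(\lambda_+,\lambda_-)$.
\end{enumerate}

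\begin{thm}
\label{thm:complex}
Assume {\rm(A1)--(A3)} and that $M$ is not constant. For every complex neighborhood $\U$ of $\Gamma\times\Sset^1$ there is $\epsilon_0>0$ such that \eqref{eqn:asys} is not meromorphically integrable in $\U$ for any $\epsilon$ with $0<|\epsilon|<\epsilon_0$.
\end{thm}

This implies the theorem of \cite{Y22}; see Remark~\ref{rmk:source}. In the next result (A3) is dropped and only a real neighborhood is prescribed. Put
\[
\kappa_\pm=\frac1{2\pi}\int_0^{2\pi}\dv_xg(x_\pm,\theta)\,\d\theta .
\]

\begin{thm}
\label{thm:real}
Assume {\rm(A1)} and {\rm(A2)}, and let $U$ be a neighborhood of $\Gamma\times\Sset^1$ in $\Rset^2\times\Sset^1$. Then \eqref{eqn:asys} is not real-meromorphically integrable in $U$ for any sufficiently small $\epsilon\neq0$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $M$ takes both positive and negative values;
\item[\rm(ii)] $M$ is not constant and $\dv_xg\equiv0$.
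\end{enumerate}
The same holds for all sufficiently small $\epsilon\ne0$ outside a set $E$ in each of the following cases:
\begin{enumerate}
\item[\rm(iii)] $M$ is not constant and $(\kappa_+,\kappa_-)\ne(0,0)$;
\item[\rm(iv)] $M\not\equiv0$ and $\kappa_+\kappa_-\neq0$.
\end{enumerate}
The set $E$ is independent of $U$, and $E\cap(-r,r)$ has Lebesgue measure at most $e^{-c/\sqrt r}$ for some $c>0$ and all small $r>0$.
\end{thm}

When $\epsilon$ is a state variable, no additional hypothesis is needed.

\begin{thm}
\label{thm:family}
Assume {\rm(A1)} and {\rm(A2)} and that $M$ is not constant. Then the system consisting of \eqref{eqn:asys} and $\dot\epsilon=0$ is not real-meromorphically integrable near $\Gamma\times\Sset^1\times\{0\}$.
\end{thm}

\begin{rmk}\
\label{rmk:1}
\begin{enumerate}
\item[(i)] The proofs of Theorems~\ref{thm:complex} and \ref{thm:real} give more. On a connected neighborhood there is no nonconstant meromorphic first integral, and there are no three linearly independent meromorphic vector fields commuting with $X$, whether or not they commute with each other. Two such fields may exist (Section~\ref{sec:ex2}).
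\item[(ii)] The set $E$ cannot be removed in Theorem~\ref{thm:real}(iv). Proposition~\ref{prop:rational} gives a polynomial system satisfying (iv) which is real-analytically integrable for every rational $\epsilon\in(0,1)$.
\item[(iii)] We do not know whether (A3) can be removed from Theorem~\ref{thm:complex}. Nor do we know whether nonconstancy of $M$ alone gives the conclusion of Theorem~\ref{thm:real} for all small $\epsilon\neq0$.
\end{enumerate}
\end{rmk}

We do not use differential Galois theory. The main observation is that in an integrable system a separatrix is either part of an invariant analytic hypersurface or tangent to a commuting vector field (Lemma~\ref{lem:key}). In particular it cannot intersect itself. For Theorem~\ref{thm:complex} we then produce a self-intersection, an idea that goes back to Ziglin \cite{Z82}, by means of the complex loop around a saddle that carries the monodromy in \cite{Y22}. Cases (ii)--(iv) of Theorem~\ref{thm:real} use normal forms of Moser and Siegel type.

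Section~2 collects the facts we need on invariant manifolds and normal forms. Section~3 derives consequences of integrability, Section~4 contains the proofs of the theorems, and Section~5 gives examples.

\section{Fundamental Theories}

\subsection{Invariant manifolds and the Melnikov function}

Normalize $H(x_\pm)=0$. Write $\Sset_\sigma=\{\theta\in\Cset/2\pi\Zset\mid|\im\theta|<\sigma\}$, and fix $\sigma>0$ such that $g$ is holomorphic near $\Gamma\times\overline{\Sset_\sigma}$. Under (A3) we take $\sigma>\sigma_0$. Let $P$ be the Poincar\'e map of the section $\{\theta=0\}$.

For small $\epsilon$, the map $P$ has hyperbolic fixed points $p_\pm$ near $x_\pm$, which give periodic orbits $\gamma_\pm$. Their local stable and unstable manifolds are holomorphic and depend holomorphically on $\epsilon$. Transported by the flow in complex time, they form invariant surfaces in $B_\pm\times\Sset_\sigma$, where $B_\pm$ are small balls about $x_\pm$, and these surfaces are graphs over the unperturbed ones. Let $W^\s$ be the stable manifold of $\gamma_+$ and $W^\u$ the unstable manifold of $\gamma_-$, both continued along $\Gamma$ in real time.

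Take a small complex disc $\ell$ in a real line transverse to $\Gamma$ at $x^\h(0)$. On $\Sigma=\ell\times\Sset_\sigma$ we use the coordinates $(h,\varphi)=(H(x),\theta)$. The surfaces $W^\s$ and $W^\u$ first meet $\Sigma$ in curves
\[
C_+=\{h=h_+(\varphi,\epsilon)\},\qquad C_-=\{h=h_-(\varphi,\epsilon)\},
\]
respectively, where $h_\pm$ are holomorphic and vanish for $\epsilon=0$. Melnikov's formula \cite{GH83,M63} reads
\begin{equation}
d(\varphi,\epsilon):=h_-(\varphi,\epsilon)-h_+(\varphi,\epsilon)=\epsilon M(\varphi)+O(\epsilon^2).
\label{eqn:d}
\end{equation}
It extends from real to complex $\varphi$ by the identity theorem.

Reversing the signs of $t$ and $\theta$ gives a system of the same form, with the saddles interchanged and $M(\theta)$ replaced by $M(-\theta)$. We use this symmetry to choose a saddle.

\begin{lem}
\label{lem:coord}
Near $\gamma_+$ there are real coordinates $(s,u,\theta)$, analytic also in $\epsilon$, in which
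\[
\dot s=a_1s,\quad\dot u=a_2u,\qquad
a_j=\nu_j(\epsilon)+c_j(\epsilon)su+O(|s|^3+|u|^3).
\]
For $\epsilon=0$ the functions $s,u$ do not depend on $\theta$, we have $su=H$ and $a_1+a_2=0$, and $x^\h(t)$ lies on $\{s>0,u=0\}$ for large $t$. Moreover $\nu_1(0)=-\lambda_+$ and $\nu_1+\nu_2=\kappa_+\epsilon+O(\epsilon^2)$.
\end{lem}

\begin{proof}
Straighten the local stable and unstable manifolds to $\{u=0\}$ and $\{s=0\}$. For $\epsilon=0$, $H$ is $su$ times a unit, which we absorb into $u$. Then $a_1+a_2=0$ for $\epsilon=0$. Next remove from $a_j$ the terms $s^{k_1}u^{k_2}e^{il\theta}$ of degrees $k_1+k_2=0,1,2$ in turn, except those with $k_1=k_2$ and $l=0$, by changes $(s,u)\mapsto(se^{\phi_1},ue^{\phi_2})$. The divisors $k_1\nu_1+k_2\nu_2+il\omega$ that occur are bounded away from zero. For $\epsilon=0$ the $\phi_j$ are independent of $\theta$ and $\phi_1+\phi_2=0$, so the property $su=H$ is kept. The last assertion is Liouville's formula.
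\end{proof}

Fix a large $t$ and regard the value of $su$ at time $t$ as a function of the initial point in $\Sigma$. It vanishes on $C_+$ and equals $h$ for $\epsilon=0$, so it is $(h-h_+)(1+O(\epsilon))$. Hence the orbit starting on $C_-$ with phase $\varphi$ satisfies
\begin{equation}
su=\epsilon M(\varphi)+O(\epsilon^2)\quad\text{at each fixed large time }t.
\label{eqn:entry}
\end{equation}
From then on, $s$ decreases exponentially and $\frac{\d}{\d t}(su)=O(\epsilon)su$. So a real orbit reaches $s=|\epsilon|^{1/2}$ after a time $O(|\log|\epsilon||)$, during which $su$ changes by a factor $1+o(1)$ and $u=O(|\epsilon|^{1/2})$. The points so reached form a closed real-analytic curve $C_*\subset W^\u$, transverse to $X$ and parametrized by $\varphi\in\Sset^1$, on which
\begin{equation}
s=|\epsilon|^{1/2},\qquad su=\epsilon\,(M(\varphi)+o(1))
\label{eqn:Cstar}
\end{equation}
uniformly as $\epsilon\to0$. For small $\epsilon$, the orbits leading from $\gamma_-$ to $C_*$ stay in any prescribed neighborhood of $\Gamma\times\Sset^1$.

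\subsection{Normal forms}

Suppose that $\kappa_+\ne0$. Let $E$ be the set of small $\epsilon$ for which
\begin{equation}
|k_1\nu_1+k_2\nu_2|<|\nu_1+\nu_2|\,e^{-\sqrt{|k|}}
\label{eqn:E}
\end{equation}
for some $k\in\Zset_{\ge0}^2\setminus\{0\}$, where $|k|=k_1+k_2$. In terms of
\[
\alpha=-\nu_2/\nu_1=1+\kappa_+\epsilon/\lambda_++O(\epsilon^2),
\]
inequality \eqref{eqn:E} reads $|k_1-\alpha k_2|<|\alpha-1|e^{-\sqrt{|k|}}$. It requires $k_1\neq k_2$, and therefore $(k_2+1)|\alpha-1|>1$. So for $|\epsilon|<r$ only those $k$ with $k_2\ge c'/r$ occur, for some $c'>0$. Each of them confines $\alpha$ to an interval of length at most $2e^{-\sqrt{|k|}}$. Since $\alpha'(0)\neq0$, summation gives the bound on the measure of $E$ stated in Theorem~\ref{thm:real}.

\begin{prop}
\label{prop:nf}
Let $U$ be a real neighborhood of $\Gamma\times\Sset^1$ and let $\epsilon\neq0$ be small. Assume either
\[
\text{\rm(H)}\ \ \dv_xg\equiv0,\qquad\text{or}\qquad
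\text{\rm(D)}\ \ \kappa_+\ne0\text{ and }\epsilon\notin E.
\]
Then there are real-analytic coordinates $(\zeta_1,\zeta_2,\theta)$ on a neighborhood $\N=\{|\zeta_1|,|\zeta_2|<K\}\times\Sset^1$ of $\gamma_+$, with $C_*\subset\N\subset U$, in which
\[
\dot\zeta_1=-\Lambda\zeta_1,\qquad\dot\zeta_2=\alpha\Lambda\zeta_2 .
\]
In case {\rm(H)}, $\alpha=1$ and $\Lambda>0$ is a function of $\zeta_1\zeta_2$. In case {\rm(D)}, $\alpha$ is irrational and $\Lambda>0$ is constant. On $C_*$ we have $\zeta_1>0$, and a constant multiple $I$ of the first integral $\zeta_1^\alpha\zeta_2$ satisfies $I=M(\varphi)+o(1)$ there, uniformly as $\epsilon\to0$.
\end{prop}

\begin{proof}
Both cases use the Newton iteration; see \cite{A83} for this approach to Siegel's theorem. Let $\|\cdot\|_\rho$ be the supremum norm on $\{|z_1|,|z_2|<Ke^\rho\}\times\Sset_\rho$, with $\rho>0$ small. Constants $A$ below are independent of $\epsilon$ and of the step of the iteration.

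\emph{Case} (D). Put $(s,u)=|\epsilon|^{1/2}(\bar s,\bar u)$, $\bar w=\bar s\bar u$ and
\[
z_1=\bar se^{-b\bar w},\quad z_2=\bar ue^{b\bar w},\qquad b=c_1(0)|\epsilon|/(\nu_1+\nu_2).
\]
The number $b$ is bounded, and $(\bar s,\bar u)\mapsto z$ is an automorphism of $\Cset^2$ with $z_1z_2=\bar w$. By \eqref{eqn:Cstar} we can fix $K$ such that $1/K\le z_1\le K/2$ and $|z_2|\le K/2$ on $C_*$. Since $c_1(0)+c_2(0)=0$, we have $\dot{\bar w}=\bar w(\nu_1+\nu_2+O(|\epsilon|^{3/2}))$, and therefore
\[
\dot z_j=z_j(\nu_j+f_j(z,\theta)),\qquad f(0,\theta)=0,\qquad\|f\|_\rho=O(|\epsilon|^{3/2}).
\]
Thus $\eta:=\|f\|_\rho/|\nu_1+\nu_2|=O(|\epsilon|^{1/2})$.

Solve $(\omega\partial_\theta+\nu_1z_1\partial_1+\nu_2z_2\partial_2)\phi=f$ by Taylor-Fourier series, with $\phi(0,\theta)=0$. Since $\epsilon\notin E$,
\[
\|\phi\|_{\rho-\tau}\le\eta\sum_{k,l}e^{\sqrt{|k|}-\tau(|k|+|l|)}\le Ae^{1/\tau}\eta .
\]
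The substitution $z_j=\zeta_je^{\phi_j(\zeta,\theta)}$ gives a system of the same form, whose perturbation $\tilde f$ is determined by
\[
\tilde f_j+\sum_m\tilde f_m\,\zeta_m\partial_m\phi_j
=f_j(\zeta_1e^{\phi_1},\zeta_2e^{\phi_2},\theta)-f_j(\zeta,\theta).
\]
If $e^{2/\tau}\eta$ is small, Cauchy's estimates give $\tilde\eta\le Ae^{2/\tau}\eta^2$ on the domain with parameter $\rho-3\tau$. Iterate with $\tau_n=\rho/(12n^2)$, $n\geq1$. Then $\eta_{n+1}\le e^{An^2}\eta_n^2$, so that $\eta_n\le(A\eta_1)^{2^{n-1}}$ with a larger $A$. The substitutions converge to a real linearizing map $z_j=\zeta_je^{\phi_j}$ with $\|\phi\|_{\rho/2}=O(|\epsilon|^{1/2})$.

The image of $\N$ contains $C_*$ and lies within $O(|\epsilon|^{1/2})$ of $\gamma_+$. On $C_*$ we have $\zeta_1^{\alpha-1}=1+o(1)$ and $\zeta_1\zeta_2=\bar w+o(1)$. So $I=(\sgn\epsilon)\zeta_1^\alpha\zeta_2$ has the required property. Finally, $\alpha$ is irrational because $\epsilon\notin E$.

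\emph{Case} (H). The existence of the normal form is Moser's theorem \cite{M56}. We recall an iteration which shows that it is uniform in $\epsilon$. The system is Hamiltonian. By Floquet theory and a small fixed dilation, the Hamiltonian near $\gamma_+$ becomes $L(w)+f(z,\theta)$, where $w=z_1z_2$ and $L(w)=\nu_2w$. Here $K=1$, and $\|f\|_\rho$ is as small as we please, uniformly for complex $\epsilon$ near $0$.

Let $[f]$ be the part of the Taylor-Fourier series of $f$ that depends on $w$ alone, and solve
\[
\omega\partial_\theta\chi+L'(w)(z_2\partial_2-z_1\partial_1)\chi=f-[f].
\]
The divisors $il\omega+(k_2-k_1)L'(w)$ have modulus at least $\min(\omega,\lambda_+/2)$ as long as $\re L'\ge\lambda_+/2$. Hence $\|\chi\|_{\rho-\tau}\le A\tau^{-3}\|f\|_\rho$. The symplectic change generated by $\chi$ replaces $L$ by $L+[f]$, and $f$ by $\tilde f$ with $\|\tilde f\|_{\rho-3\tau}\le A\tau^{-A}\|f\|_\rho^2$. The iteration converges as before and preserves the bound on $\re L'$. Its limit is holomorphic in $\epsilon$ and defined on a fixed neighborhood, which we shrink so that $\N\subset U$.

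Now $\zeta_j$ are the limiting coordinates, with signs chosen so that $\zeta_1>0$ on $C_*$. Both $\zeta_1\zeta_2$ and $su$ define the union of the local invariant manifolds, so their quotient is an analytic unit. For $\epsilon=0$ it is a first integral, hence equal to a constant $c_0\ne0$ on $\gamma_+$. By \eqref{eqn:Cstar} we may take $I=\zeta_1\zeta_2/(c_0\epsilon)$.
\end{proof}

\section{Preliminaries}

\subsection{Two alternatives}

\begin{lem}
\label{lem:alt}
Let $X$ be a meromorphically integrable vector field on a connected complex manifold of dimension $m+3$. Suppose that $G_1,\dots,G_m$ are independent meromorphic first integrals, and that $\vartheta$ is a closed meromorphic $1$-form with $\vartheta(X)=\omega$. Then one of the following holds:
\begin{enumerate}
\item[\rm(a)] there is a meromorphic first integral $F$ independent of $G_1,\dots,G_m$;
\item[\rm(b)] there are two linearly independent meromorphic vector fields $Y_1,Y_2$ that commute with $X$ and are annihilated by $\vartheta,\d G_1,\dots,\d G_m$.
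\end{enumerate}
If all the data are real, so are $F$ or $Y_1,Y_2$.
\end{lem}

\begin{proof}
Suppose that (a) fails. At a generic point the span of $f_1=X,\dots,f_q$ is $\bigcap\ker\d F_k$, and so it contains the two-dimensional common kernel of $\vartheta,\d G_1,\dots,\d G_m$. The functions $\vartheta(f_i)$ and $\d G_j(f_i)$ are first integrals of $X$, because $X$ preserves the forms and the $f_i$. The matrix of these functions therefore has a two-dimensional kernel over the field of first integrals. A basis of this kernel gives combinations $Y_1,Y_2$ of the $f_i$ as in (b).
\end{proof}

For \eqref{eqn:asys} with fixed $\epsilon$ we take $m=0$ and $\vartheta=\d\theta$. Then (a) says that $F$ is nonconstant, and in (b) the $Y_j$ are tangent to the $x$-planes. We shall exclude (a) and (b) separately. This also proves Remark~\ref{rmk:1}(i), since $f-(\d\theta(f)/\omega)X$ commutes with $X$ whenever $f$ does.

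In case (b), let $\Delta=\det(Y_1,Y_2)$ and let $Z_0$ be the union of the polar sets of $Y_1,Y_2$ and the zero set of $\Delta$. The set $Z_0$ is invariant, that is, preserved by the local flow. Outside $Z_0$, the fields $X,Y_1,Y_2$ form a holomorphic frame.

\subsection{Separatrices of integrable systems}

Fix $\epsilon$, and let $\U$ be a connected complex neighborhood of the real set $\gamma_+\cup\gamma_-$ on which $X$ is holomorphic. Let $p$ be one of $p_\pm$, and let $W_0$ be a small disc about $p$ in its stable or unstable manifold for $P$. The flow sweeps out a germ of surface at each point of $W_0\setminus\{p\}$. These germs, and all germs obtained from them by following solutions inside $\U$ along paths in complex time, are called \emph{separatrix germs}.

\begin{lem}
\label{lem:key}
Suppose that {\rm(a)} or {\rm(b)} holds in $\U$ and that $W_0$ is sufficiently small. Then one of the following holds.
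\begin{enumerate}
\item[\rm(S)] There is an invariant analytic hypersurface $Z\subset\U$ such that every separatrix germ equals the germ of $Z$ at its base point. Here $Z$ is the polar set of $F$, or the zero set of $F-c$ for a constant $c$, or $Z_0$.
\item[\rm(V)] Alternative {\rm(b)} holds, no base point lies in $Z_0$, and a nontrivial constant combination $Y$ of $Y_1,Y_2$ is tangent to every separatrix germ. If $Y_1,Y_2$ are real, so is $Y$.
\end{enumerate}
In particular, two separatrix germs with the same base point coincide.
\end{lem}

\begin{proof}
One of $P^{\pm1}$ contracts $W_0$ to $p$. Hence a $P$-invariant meromorphic function on $W_0$ is constant. In case (a) it follows that $W_0$ lies in the polar set of $F$ or in the zero set of some $F-c$; call this set $Z$. In case (b) with $W_0\subset Z_0$, put $Z=Z_0$. The curve $Z\cap\{\theta=0\}$ has isolated singular points. After shrinking $W_0$, it therefore agrees with $W_0$ near each point of $W_0\setminus\{p\}$. Since $Z$ is invariant, (S) follows.

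Now let (b) hold with $W_0\not\subset Z_0$. After shrinking, $W_0\cap Z_0\subset\{p\}$. The components of $Y_1$ and $Y_2$ normal to $W_0$ are meromorphic sections of the normal line bundle. They are invariant under $P$, and they do not both vanish identically. So their ratio is a constant, possibly $\infty$, and a nontrivial constant combination $Y$ is tangent to $W_0$. Transport by the flow gives (V).

The last assertion is clear in case (S). In case (V), each germ is the unique integral surface through its base point of the plane field spanned by $X$ and $Y$.
\end{proof}

\subsection{Continuation of first integrals and commuting vector fields}

\begin{lem}
\label{lem:ext}
For every complex neighborhood $\U$ of $\Gamma\times\Sset^1$ there is a connected complex neighborhood $V$ of $\Gamma$ with the following property. For all small $\epsilon$, every meromorphic first integral or commuting vector field of $X$ in $\U$ continues meromorphically from a neighborhood of $\Gamma\times\Sset^1$ to $V\times\Sset_\sigma$.
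\end{lem}

\begin{proof}
We may assume that $\U=V_0\times\Sset_\rho$ with $\rho<\sigma$. Let $x_0\in\Gamma$. Starting from $(x,\theta)$ with $\theta\in\overline{\Sset_\sigma}$, follow the flow first for a real time $R\ge0$ and then for the time $-i(\im\theta)/\omega$. For $\epsilon=0$ and $x=x_0$, the $x$-component stays in $V_0$ if $R$ is large, since the second leg has bounded length and starts close to an equilibrium. By compactness the same is true for small $\epsilon$ and for $x$ in a ball $B$ about $x_0$.

The path ends in $V_0\times\Sset^1$, and we pull back the germ of the given function or vector field at its endpoint. By invariance under the local flow, these germs define a meromorphic object on $B\times\Sset_\sigma$. It agrees with the original one near real $\theta$, because there the path lies in $\U$. By the identity theorem, the continuations belonging to two balls agree on $(B\cap B')\times\Sset_\sigma$. Let $V$ be the union of finitely many such balls covering $\Gamma$.
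\end{proof}

\begin{lem}
\label{lem:aut}
In the coordinates of Proposition~\ref{prop:nf}, every real-meromorphic first integral $F$ on $\N$ is independent of $\theta$. So is every real-meromorphic commuting vector field $Y=y_1\zeta_1\partial_1+y_2\zeta_2\partial_2$. In case {\rm(D)}, the functions $F,y_1,y_2$ are constant.
\end{lem}

\begin{proof}
Consider a branch at $p_+$ of the polar set in $\{\theta=0\}$, with a primitive parametrization $\zeta(\tau)$. Some iterate $P^n$ preserves the branch and acts on it by $\tau\mapsto c\tau+\cdots$. If $\zeta_j(\tau)$ has finite order $n_j$, then $c^{n_j}=\mu_j^n$, where $\mu_1<1<\mu_2$ are the multipliers of $p_+$. This cannot hold for both $j$. Thus near $\gamma_+$ the poles lie in $\{\zeta_1\zeta_2=0\}$. It follows that $F,y_1,y_2$ are series in $\zeta^ke^{il\theta}$ with $k_1,k_2$ bounded below.

Write $X=\omega\partial_\theta+b_1\zeta_1\partial_1+b_2\zeta_2\partial_2$. The equations $XF=0$ and $Xy_j=Yb_j$ decouple into Fourier modes, and the right-hand sides raise the degree in $\zeta$. So a term of lowest degree in the $l$th mode must satisfy $k_1b_1(0)+k_2b_2(0)+il\omega=0$, which forces $l=0$. In case (D) the $b_j$ are constant, and this relation must hold for every term. As $\alpha$ is irrational, it also forces $k=0$. The conclusions extend to $\N$ by the identity theorem.
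\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
By time reversal we may assume that $\sigma_0=\pi\omega/\lambda_-$. Suppose that (a) or (b) holds near $\Gamma\times\Sset^1$ in $\U$. By Lemma~\ref{lem:ext} it holds in $V\times\Sset_\sigma$, where $V$ does not depend on $\epsilon$. We apply Lemma~\ref{lem:key} in this domain to the stable manifold of $p_+$. For small $\epsilon$, the germ of $W^\s$ at any point of $C_+$ is a separatrix germ. Indeed, its orbit approaches the complexification of $\gamma_+$ in real time, and it can then be brought to $W_0\setminus\{p_+\}$ in bounded complex time.

The function $M(\psi+i\sigma_0)-M(\psi-i\sigma_0)$ has Fourier coefficients $-2\hat M_j\sinh j\sigma_0$, where $\hat M_j$ are those of $M$. It is therefore not identically zero. For real $\psi$ it is purely imaginary and has mean zero, so it has a real zero $\psi_0$. Put $\varphi_0=\psi_0-i\sigma_0$.

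Linearizing the unperturbed flow on the unstable manifold of $x_-$ shows that, for $\re t\ll0$, $x^\h(t)$ is a holomorphic function of $e^{\lambda_-t}$. Hence, for large $R$, the solution $x^\h$ describes a closed loop in $V$ along the time path
\[
0\ \to\ -R\ \to\ -R+2\pi i/\lambda_-\ \to\ 2\pi i/\lambda_-,
\]
and it stays in $B_-$ on the middle leg. Meanwhile $\theta$ increases by $2i\sigma_0$. Following the flow along this path, and adjusting the final time to land on $\Sigma$, we get a map $\Pi$ from a neighborhood of $(0,\varphi_0)$ in $\Sigma$ into $\Sigma$. It is holomorphic also in $\epsilon$, and the orbits defining it stay in $V\times\Sset_\sigma$. For $\epsilon=0$ it has the form $(h,\varphi)\mapsto(h,\varphi+2i\sigma_0+O(h))$.

For every small $\epsilon$, $\Pi$ maps $C_-$ into $C_-$, because the middle leg then runs inside the local unstable manifold of $\gamma_-$. So $v=h-h_-(\varphi,\epsilon)$ satisfies $v\circ\Pi=v(1+O(\epsilon))$. Now $C_+=\{v+d=0\}$. At the point of $C_+$ with phase $\varphi$, formula \eqref{eqn:d} gives
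\[
\epsilon^{-1}(v+d)\circ\Pi=M(\varphi+2i\sigma_0)-M(\varphi)+O(\epsilon).
\]
By Hurwitz's theorem, this function has an isolated zero near $\varphi_0$ for every small $\epsilon\neq0$. Thus $\Pi(C_+)$ meets $C_+$ without coinciding with it. We have found two distinct separatrix germs with the same base point, contrary to Lemma~\ref{lem:key}.
\end{proof}

\begin{rmk}
\label{rmk:source}
The theorem of \cite{Y22} follows. Suppose that \eqref{eqn:rsys} is integrable near $\Gamma\times\{0\}$. Apply Lemma~\ref{lem:alt} with $\vartheta=\d y_1/(iy_1)$ and the $2N$ first integrals $y_j/y_1^j$, $j\ne1$. For small $y^0$ outside a proper analytic set, the objects in (a) or (b) restrict to objects of the same kind on the invariant manifold $\{y_j=y_j^0e^{ij\theta}\}$, on a domain $V\times\Sset_1$ independent of $y^0$. Take $y^0=\epsilon c$ with $c$ generic subject to $c_{-j}=\bar c_j$. The restricted system is \eqref{eqn:asys} with the perturbation $\sum c_j\hat g_j(x)e^{ij\theta}$, whose Melnikov function $\sum c_j\hat M_je^{ij\theta}$ is nonconstant. This contradicts the preceding proof.
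\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
We may assume that $U$ is connected. Suppose that (a) or (b) holds, with real objects, in a complex neighborhood of $U$, which may depend on $\epsilon$. We apply Lemma~\ref{lem:key} there. In this proof $C_\pm$ denote the real circles. For small $\epsilon$, the germs of $W^\s$ along $C_+$, and those of $W^\u$ along $C_-$ and $C_*$, are separatrix germs.

\emph{Case} (i). By \eqref{eqn:d}, $d(\cdot,\epsilon)$ changes sign. So there is a point $q\in C_+\cap C_-$, and the germs of $W^\s$ and $W^\u$ at $q$ are different.

Suppose that (S) holds for $W^\u$. Then $Z$ contains the forward orbit of $q$, which meets the local stable manifold of $p_+$ in a sequence converging to $p_+$. Hence $Z$ contains that manifold, and so it contains the germ of $W^\s$ at $q$. But $Z=W^\u$ at $q$, a contradiction. In the same way (S) fails for $W^\s$.

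So (V) holds for both, with real fields $Y^+$ tangent to $W^\s$ and $Y^-$ tangent to $W^\u$. They are not proportional, since otherwise the two germs at $q$ would coincide. Therefore $Y^-$ is transverse to $W^\s$ at every point of $C_+$. Let $\tilde Y$ be the projection of $Y^-$ to $\Sigma$ along $X$. Then $\tilde Y(h-h_+)$ has a fixed sign on $C_+$. Also $\tilde Y\varphi$ has a fixed sign on $C_-$, because $\tilde Y$ is nonzero and tangent there. At each point of $C_+\cap C_-$,
\[
\tilde Y(h-h_+)=(\partial_\varphi d)\,\tilde Y\varphi .
\]
Thus $\partial_\varphi d$ is nonzero and has the same sign at all zeros of $d$. This is impossible for a periodic function that has a zero.

\emph{Cases} (ii) \emph{and} (iii). In case (iii) we may assume that $\kappa_+\neq0$, and we take $\epsilon\notin E$. We use the coordinates of Proposition~\ref{prop:nf} and show that $I$ is constant on $C_*$. For small $\epsilon$ this contradicts $I=M(\varphi)+o(1)$. Note that along $C_*$ the fields $X$ and $\partial_\theta$ are independent and span the kernel of $\d I$.

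If (S) holds for $W^\u$, then $Z$ is invariant under $\partial_\theta$ near $\N$, by Lemma~\ref{lem:aut}. So along $C_*$ the surface $W^\u$ is tangent to $X$ and $\partial_\theta$, and $I$ is constant on $C_*$.

If (V) holds, let $q$ be a maximum point of $I$ on $C_*$. Then $\d I$ vanishes on the tangent plane of $W^\u$ at $q$, so $YI(q)=0$. By Lemma~\ref{lem:aut}, the function $YI$ is annihilated by $X$ and $\partial_\theta$. It therefore vanishes on the level surface of $I$ through $q$. This surface is tangent to $X$ and $Y$, so it coincides with $W^\u$ near $q$. By analyticity, $I$ is constant on $C_*$.

\emph{Case} (iv). Let $\epsilon\notin E$. By Lemma~\ref{lem:aut}, (a) is impossible, and in case (b) we have $Z_0\cap\N=\{\zeta_1\zeta_2=0\}$. Since $M\not\equiv0$, the function $I$ is nonzero somewhere on $C_*$. Hence the local unstable manifold $W_0$ of $p_-$ is not contained in $Z_0$.

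The restriction of $\Delta$ to $W_0$ is then a nonzero meromorphic function satisfying $\Delta\circ P=\Delta\det\D P$. If $n$ is its order at $p_-$, we obtain $\mu_2^n=\mu_1\mu_2$, where $\mu_1<1<\mu_2$ are the multipliers of $p_-$. But $\mu_2$ stays away from $1$, whereas
\[
\mu_1\mu_2=\exp\bigl(2\pi\kappa_-\epsilon/\omega+O(\epsilon^2)\bigr)
\]
is close to $1$ and different from $1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Suppose that the system is integrable. Apply Lemma~\ref{lem:alt} with $G_1=\epsilon$ and $\vartheta=\d\theta$, in the product of a complex neighborhood of $\Gamma\times\Sset^1$ and a disc in $\epsilon$. On the union over $\epsilon$ of the local unstable manifolds of $p_-$, a $P$-invariant meromorphic function depends on $\epsilon$ alone. So the proof of Lemma~\ref{lem:key} applies with constants replaced by meromorphic functions of $\epsilon$. It shows that the family $W^\u$ either lies in an invariant hypersurface $Z$, or is tangent to a meromorphic field $Y=c_1(\epsilon)Y_1+c_2(\epsilon)Y_2\not\equiv0$.

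Restrict to $\{\theta=0\}$ near $(x,\epsilon)=(x_+,0)$. By invariance, this section is not contained in $Z$, nor in the zero or polar set of $Y$. In the first case, a local equation of $Z$ on the section must depend on $x$, since it has zeros for every small real $\epsilon$. We then let $Y$ be its Hamiltonian vector field with respect to $x$. In both cases put $w=su$ and clear denominators. We obtain, in the coordinates $(s,w)$, a field
\[
A(s,u,\epsilon)\,s\partial_s+B(s,u,\epsilon)\,\partial_w
\]
tangent to the curves $W^\u\cap\{\theta=0\}$. Here $A$ and $B$ are holomorphic near $0$ and not both identically zero.

For small $s>0$, let $t(s)$ be the large time at which $x^\h$ has first local coordinate $s$. By \eqref{eqn:entry}, near each such $s$ and for small $\epsilon$ the curves are graphs $w=\epsilon\xi(s,\epsilon)$, with $\xi$ analytic and
\[
\xi_0(s):=\xi(s,0)=M(-\omega t(s)),\qquad
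s\xi_0'(s)=(\omega/\lambda_++O(s))\,M'(-\omega t(s)).
\]
Tangency means that $B=\epsilon A\,s\partial_s\xi$ when $u=\epsilon\xi/s$. Treating $\xi$ as an independent variable, expand
\[
\epsilon A(s,\epsilon\xi/s,\epsilon)=\sum_n\epsilon^nA_n(s,\xi),\qquad
B(s,\epsilon\xi/s,\epsilon)=\sum_n\epsilon^nB_n(s,\xi).
\]
The coefficients are polynomials in $\xi$ and meromorphic at $s=0$. They are not all zero, because the substitution is injective on monomials. For the least $n$ with $(A_n,B_n)\not\equiv(0,0)$ we get
\[
B_n(s,\xi_0)=A_n(s,\xi_0)\,s\xi_0'.
\]

Let $a(\xi)$ and $b(\xi)$ be the coefficients in $A_n$ and $B_n$ of the lowest power of $s$ that occurs in either. They are polynomials, not both zero. Let $s\to0$ along a sequence with $-\omega t(s)\equiv\varphi\pmod{2\pi}$. We obtain
\[
b(M(\varphi))=(\omega/\lambda_+)\,a(M(\varphi))\,M'(\varphi)\quad\text{for all }\varphi\in\Sset^1 .
\]
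Each regular value in the range of $M$ is attained both with $M'>0$ and with $M'<0$. So $a$ and $b$ vanish at all these values. There are infinitely many of them, which is a contradiction.
\end{proof}

\section{Examples}

We return to the systems considered in \cite{Y22}. Let $\beta,\omega>0$ and $\delta\ge0$.

\subsection{Duffing oscillators}

Consider
\begin{equation}
\dot x_1=x_2,\quad\dot x_2=\pm(x_1-x_1^3)+\epsilon(\beta\cos\omega t-\delta x_2).
\label{eqn:duf}
\end{equation}
For the upper sign we take the homoclinic orbit with $x_1^\h=\sqrt2\sech t$, and for the lower sign the heteroclinic orbit with $x_1^\h=\tanh(t/\sqrt2)$. The Melnikov functions are, respectively,
\begin{align*}
M(\theta)&=-\tfrac43\delta+\sqrt2\pi\omega\beta\sech(\pi\omega/2)\sin\theta,\\
M(\theta)&=-\tfrac{2\sqrt2}3\delta+\sqrt2\pi\omega\beta\cosech(\pi\omega/\sqrt2)\cos\theta .
\end{align*}
Condition (A3) holds and $\kappa_\pm=-\delta$. Theorems~\ref{thm:complex} and \ref{thm:real} give the following.

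\begin{prop}
For all $\beta,\omega>0$ and $\delta\geq0$, the autonomous form of \eqref{eqn:duf} is not meromorphically integrable in a given complex neighborhood of $\Gamma\times\Sset^1$ for any sufficiently small $\epsilon\neq0$. In a given real neighborhood it is not real-meromorphically integrable for any sufficiently small $\epsilon\neq0$ if $M$ changes sign, and for any sufficiently small nonzero $\epsilon\notin E$ otherwise.
\end{prop}

If $\beta\cos\theta$ is replaced by any nonconstant analytic periodic function, then $M$ remains nonconstant, since each nonzero harmonic is multiplied by a nonzero factor. Theorem~\ref{thm:family} then applies, as does case (ii) or (iii) of Theorem~\ref{thm:real}.

\subsection{A system without periodic orbits}
\label{sec:ex2}

Let $H=x_1x_2(1-x_1)$ and $x^\h(t)=(e^t/(1+e^t),0)$, and consider
\begin{equation}
\dot x_1=x_1(1-x_1),\quad\dot x_2=(2x_1-1)x_2+\epsilon(f(\omega t)-\delta x_2).
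\label{eqn:ex3}
\end{equation}
For $f(\theta)=\beta\cos\theta$ we have $M(\theta)=\pi\omega\beta\cosech(\pi\omega)\cos\theta$. By Theorem~\ref{thm:real}(i), the system is not real-meromorphically integrable in a given neighborhood of $\Gamma\times\Sset^1$ for any small $\epsilon\ne0$. Nevertheless, when $\delta=0$ the field $(x_1(1-x_1))^{-1}\partial_{x_2}$ commutes with $X$. So the number three in Remark~\ref{rmk:1}(i) is optimal.

For $f\equiv1$ we have $M\equiv1$. If $\delta=0$, the system is autonomous and Hamiltonian, hence integrable. Thus nonconstancy of $M$ cannot be weakened to $M\not\equiv0$ in Theorems~\ref{thm:complex}, \ref{thm:real}(ii) and \ref{thm:family}. If $\delta=1$, Theorem~\ref{thm:real}(iv) gives nonintegrability for most small $\epsilon$, but there is a dense set of exceptions.

\begin{prop}
\label{prop:rational}
Let $f\equiv1$ and $\delta=1$. For every rational $\epsilon\in(0,1)$, the autonomous form of \eqref{eqn:ex3} is real-analytically integrable on all of $\Rset^2\times\Sset^1$.
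\end{prop}

\begin{proof}
Since $\partial_\theta$ commutes with $X$, it suffices to find a nonconstant real-analytic first integral $F(x)$. On $0<x_1<1$, differentiation shows that
\[
G=\epsilon\int_0^{x_1}y^\epsilon(1-y)^{-\epsilon}\d y-x_1^{1+\epsilon}(1-x_1)^{1-\epsilon}x_2
\]
is a first integral. Put $\eta=\epsilon\int_0^1y^\epsilon(1-y)^{-\epsilon}\d y$. Then $G=x_1^{1+\epsilon}A_0(x)$ and $\eta-G=(1-x_1)^{1-\epsilon}A_1(x)$, where $A_0$ is analytic for $x_1<1$ and $A_1$ is analytic for $x_1>0$. Let $n$ be twice the denominator of $\epsilon$. Then $G^n$ and $(\eta-G)^n$ extend to nonnegative analytic functions on $\{x_1<1\}$ and $\{x_1>0\}$, respectively.

Define $\Phi:[0,\eta]\to[0,1]$ by inverting the Schwarz-Christoffel integral
\[
r=c\int_0^{\Phi(r)}(y(1-y))^{1/n-1}\d y,
\]
where $c$ is chosen so that $\Phi(\eta)=1$. Near $r=0$, $\Phi$ is an analytic function of $r^n$, and near $r=\eta$ it is an analytic function of $(\eta-r)^n$. As $n$ is even, reflection in these two points extends $\Phi$ to a periodic analytic function on $\Rset$. Hence $\Phi(r)=\Phi_0(r^n)=\Phi_1((\eta-r)^n)$, with $\Phi_0$ and $\Phi_1$ analytic on a neighborhood of $[0,\infty)$. The functions $\Phi_0(G^n)$ on $\{x_1<1\}$ and $\Phi_1((\eta-G)^n)$ on $\{x_1>0\}$ agree where both are defined. Together they give the required $F$.
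\end{proof}

\end{document}
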